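\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\scc}{\mathsf{sc}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{frontmatter}

\title{A bijection between self-conjugate cores and perfect matchings\\
and counting simultaneous cores for three arbitrary moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
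Cho, Huh, and Sohn showed that self-conjugate simultaneous cores with even moduli and fixed disparity are equinumerous with ordinary simultaneous cores. This gave explicit counts for pairs and for three-term progressions. We treat every triple with $\gcd(a,b,c)=1$. A bijection with perfect matchings expresses the number of self-conjugate $(a,b,c)$-cores as a coefficient of an explicit Pfaffian, refined by disparity when $a+b+c$ is even. We also give an exact formula for the number of all $(a,b,c)$-cores, hence of self-conjugate $(2a,2b,2c)$-cores with fixed disparity, and an asymptotic formula for almost all triples of comparable size.
\end{abstract}

\begin{keyword}
self-conjugate partition \sep hook length \sep simultaneous core partition \sep perfect matching \sep Pfaffian
\end{keyword}

\end{frontmatter}

\section{Introduction}

We identify a partition $\la=(\la_1,\la_2,\dots)$ with its {\it Young diagram}, the set of boxes $(i,j)$ with $1\le j\le\la_i$. Transposing the diagram gives the {\it conjugate} $\la'$, and $\la$ is {\it self-conjugate} when $\la=\la'$. The box $(i,j)$ has {\it hook length} $\la_i+\la'_j-i-j+1$. We call $\la$ a {\it $(t_1,\dots,t_p)$-core} when no hook length is divisible by any of the {\it moduli} $t_1,\dots,t_p$. We write $\cc_{(t_1,\dots,t_p)}$ for the number of these partitions and $\scc_{(t_1,\dots,t_p)}$ for the number of self-conjugate ones.

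For coprime $a$ and $b$, Anderson \cite{Anderson} and Ford, Mai, and Sze \cite{FMS} proved, respectively, that
$$\cc_{(a,b)}=\Cat(a,b)\quad\text{and}\quad \scc_{(a,b)}=\binom{\fl{a/2}+\fl{b/2}}{\fl{a/2}},\qquad\text{where}\quad\Cat(i,j)=\frac1{i+j}\binom{i+j}{i}.$$

The {\it disparity} of a partition is the number of its odd hook lengths minus the number of its even ones. Let $\scc^{(m)}_{(t_1,\dots,t_p)}$ count the self-conjugate $(t_1,\dots,t_p)$-cores of disparity $m(m+1)/2$. Cho, Huh, and Sohn \cite{CHS} gave a bijection from the self-conjugate partitions of this disparity to all partitions, and deduced that
\begin{equation}\label{eq:CHS}
\scc^{(m)}_{(2t_1,\dots,2t_p)}=\cc_{(t_1,\dots,t_p)}\qquad(m\ge0).
\end{equation}
As a counting theorem, \eqref{eq:CHS} has two limits. Every modulus on the left must be even, and the right side has to be evaluated by other means. In \cite{CHS} it is evaluated for pairs and, by a result of Wang \cite{Wang}, for three-term arithmetic progressions.

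The core--quotient decomposition gives similar reductions for any common divisor of the moduli \cite{AKS,GNS}, but it gives nothing when the moduli are relatively prime. In that case, cores have been counted for arithmetic progressions of any length \cite{CHS3}, and self-conjugate cores for progressions are treated in \cite{CH,CHS2}. Baek, Nam, and Yu \cite{BNY} described the cores as lattice points when two of the moduli are coprime. For coprime $a$ and $b$ they evaluated $\cc_{(a,b,c)}$ when $a\mid b+c$, and when $a\mid 2b+c$ with $c$ large. We know of no earlier evaluation of $\cc_{(a,b,c)}$ or $\scc_{(a,b,c)}$ for a general triple.\\

Our aim is to remove both limits for three moduli. Throughout, $a,b,c$ are positive integers with
$$\gcd(a,b,c)=1,\qquad a\ \text{odd},\qquad N=a+b+c.$$
The second condition is only a choice of order. No two of the moduli need be coprime.

We define a graph as follows. Its vertex set $V$ is obtained from $\Z_N=\Z/N\Z$ by deleting those of the three {\it midpoints}
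$$\frac{a+1}2,\qquad a+\frac{b+1}2,\qquad a+b+\frac{c+1}2$$
that are integers. Distinct vertices $i,j$ are joined by an edge of {\it color} $l$ when $i+j\equiv s_l\pmod N$, where
$$s_1=a+1,\qquad s_2=2a+b+1,\qquad s_3=a+b+1.$$
These three numbers are distinct modulo $N$. Let $\mathcal M$ be the set of perfect matchings with $\fl{a/2}$, $\fl{b/2}$, and $\fl{c/2}$ edges of colors $1$, $2$, and $3$. For $m\ge0$, put
$$e_m=\fl{a/4}+(-1)^{m+1}\lceil m/2\rceil .$$

\begin{thm}\label{thm:main}
There is a bijection $\sigma$ from the set of self-conjugate $(a,b,c)$-cores to $\mathcal M$. If $N$ is even, then $\la$ has disparity $m(m+1)/2$ if and only if exactly $e_m$ edges of color $1$ in $\sigma(\la)$ join two even residues.
\end{thm}

In \eqref{eq:K} we write down a signed adjacency matrix $K$ of this graph. A variable $z_l$ marks the edges of color $l$, and for even $N$ a variable $u$ marks the edges of color $1$ with even ends. Square brackets denote coefficients.

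\begin{thm}\label{thm:pf}
Let $\mathbf z=z_1^{\fl{a/2}}z_2^{\fl{b/2}}z_3^{\fl{c/2}}$. Then
$$\scc_{(a,b,c)}=\Bigl|\,[\mathbf z]\,(\Pf K)_{u=1}\Bigr|.$$
If $N$ is even, then $\scc^{(m)}_{(a,b,c)}=\bigl|\,[u^{e_m}\mathbf z]\Pf K\,\bigr|$ for every $m\ge0$.
\end{thm}

The next theorem evaluates \eqref{eq:CHS} for every relatively prime triple.

\begin{thm}\label{thm:ord}
Let $S$ be the set of pairs $(i,j)\neq(0,0)$ of nonnegative integers with $bi\equiv aj\pmod N$. For every $m\ge0$,
$$\scc^{(m)}_{(2a,2b,2c)}=\cc_{(a,b,c)}
=\sum_{r\ge1}\frac{(-N)^{r-1}}{r!}\sum_{\substack{v_1,\dots,v_r\in S\\ v_1+\dots+v_r=(a,b)}}\Cat(v_1)\cdots\Cat(v_r).$$
\end{thm}

To describe the size of this number, put $\alpha=\pi a/N$, $\beta=\pi b/N$, and $\gamma=\pi c/N$. Let
$$R=\{n\in\Z^3: n_1a+n_2b+n_3c=0\},$$
and let $\rho$ be the least Euclidean length of a nonzero element of $R$. The numbers $n_1e^{\ii\beta}\sin\alpha+n_2e^{-\ii\alpha}\sin\beta-n_3\sin\gamma$ with $n\in R$ form a lattice. We write it as a complex multiple of $\Z+\tau\Z$ with $\im\tau>0$. Let $\eta$ be the Dedekind eta function and let $L(\theta)=-\int_0^\theta\log|2\sin t|\,dt$ be the Lobachevsky function.

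\begin{thm}\label{thm:asy}
Fix $\kappa>0$. If $\min(a,b,c)\ge\kappa N$ and $\rho^3\ge N$, then
$$\scc^{(m)}_{(2a,2b,2c)}=\cc_{(a,b,c)}
=\frac{\exp\left(\frac N\pi\bigl(L(\alpha)+L(\beta)+L(\gamma)\bigr)\right)}{N\sqrt{2\im\tau}\;|\eta(\tau)|^2}\left(1+O_\kappa\Bigl(\frac N{\rho^3}\Bigr)\right).$$
\end{thm}

The ratio $N/\rho^3$ tends to zero outside a set of triples of density zero (Remark \ref{rem:generic}). For two coprime moduli, we also show that $\scc^{(m)}_{(a,b)}$ is a product of two binomial coefficients (Proposition \ref{prop:pair}). We do not treat four or more moduli, we do not count cores by size, and for odd $N$ we do not refine $\scc_{(a,b,c)}$ by disparity.\\

The idea behind these results is that an $(a,b,c)$-core is a lozenge tiling of a torus, and a self-conjugate core is a centrally symmetric tiling. Several ingredients are known in other settings. Proposition \ref{prop:perm} is equivalent to a case of Tomonaga's correspondence between upper sets and cuts of quivers \cite[Theorem 2.11]{Tomonaga}; see Dramburg and Gasanova \cite{DG} for cuts as tilings. We include a short proof by height functions, a device that goes back to Thurston \cite{Thurston}. The absence of cancellation in three-line circulant determinants is due to Loehr, Warrington, and Wilf \cite{LWW} and was extended in \cite{DMMMN}. Counting matchings by a Pfaffian is Kasteleyn's method \cite{Kasteleyn}. The factor involving $\eta$ is the one found for dimers on large tori by Boutillier and de Tili\`ere \cite{BT} and by Kenyon, Sun, and Wilson \cite{KSW}. Their theorems assume fixed edge weights and tori of bounded shape. Here both vary with the triple, so we prove Theorem \ref{thm:asy} directly.

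Section \ref{sec:pre} encodes cores as sets of integers. Section \ref{sec:main} constructs $\sigma$. The exact formulas are proved in Section \ref{sec:count} and the asymptotic formula in Section \ref{sec:asy}.

\section{Preliminaries}\label{sec:pre}

For a set $X$ and an element $n$, we write $X+n=\{x+n:x\in X\}$ and $n-X=\{n-x:x\in X\}$. The indicator function of $X$ is $\mathbf 1_X$.

\subsection{Bead sets and their blocks}

A {\it bead set} is a subset of $\Z$ that is bounded below and contains all large integers. For a partition $\la$, padded with zeros, and a bead set $X$, put
$$X(\la)=\{i-\la_i:i\ge1\},\qquad X^*=1-(\Z\setminus X).$$
We use three standard facts about beta-sets \cite[Section 2.7]{JK}, written here in reflected form.
\begin{itemize}
\item Every bead set equals $X(\la)+n$ for exactly one partition $\la$ and one integer $n$.
\item $\la$ is a $t$-core if and only if $X(\la)+t\subseteq X(\la)$.
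\item $X(\la')=X(\la)^*$.
\end{itemize}
Since $(X+n)^*=X^*-n$, the bead sets with $X=X^*$ are exactly the sets $X(\la)$ with $\la$ self-conjugate.

Suppose that $X+t\subseteq X$. Then $G_t(X)=X\setminus(X+t)$ consists of the least element of $X$ in each residue class modulo $t$. Moreover, $X^*+t\subseteq X^*$ and
\begin{equation}\label{eq:dual}
G_t(X^*)=t+1-G_t(X).
\end{equation}
Indeed, $t+1-x\in X^*$ means $x-t\notin X$, and $1-x\notin X^*$ means $x\in X$.

Call a bead set $X$ {\it closed} if it contains $X+a$, $X+b$, and $X+c$. Its {\it blocks} are
$$A_1(X)=G_a(X),\qquad A_2(X)=G_b(X)+a,\qquad A_3(X)=G_c(X)+a+b.$$
They have $a$, $b$, and $c$ elements. The chains $X\supseteq X+a\supseteq X+a+b\supseteq X+N$ and $X\supseteq X+b\supseteq X+a+b$ give
\begin{equation}\label{eq:blocks}
G_N(X)=A_1\sqcup A_2\sqcup A_3,\qquad G_{a+b}(X)=A_1\sqcup A_2=(A_1+b)\sqcup(A_2-a).
\end{equation}
In particular, the images $B_1(X),B_2(X),B_3(X)$ of the blocks in $\Z_N$ partition $\Z_N$ into sets of sizes $a,b,c$. By \eqref{eq:dual},
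\begin{equation}\label{eq:refl}
A_1(X^*)=s_1-A_1(X),\qquad A_2(X^*)=s_2-A_2(X),\qquad A_3(X^*)=s_3+N-A_3(X).
\end{equation}
The centers of these three reflections are the three midpoints.

\subsection{Main diagonal hooks and disparity}

As in \cite[Section 4]{CHS}, our inductions remove the first row and column.

\begin{lem}\label{lem:remove}
Let $\la$ be a nonempty self-conjugate $t$-core, and let $\bar\la$ be obtained by removing its first row and column. Put $x=1-\la_1$ and $y=\la_1$. Then $\bar\la$ is a self-conjugate $t$-core, and $G_t(X(\bar\la))$ is obtained from $G_t(X(\la))$ by replacing the two elements $x,\,y+t$ with $x+t,\,y$.
\end{lem}

\begin{proof}
The remaining boxes keep their hook lengths, so $\bar\la$ is a $t$-core. Since $\la$ has $\la_1$ nonzero parts, $X(\bar\la)$ is obtained from $X=X(\la)$ by deleting $x$ and inserting $y\notin X$. Hence $\mathbf 1_{G_t(X)}=\mathbf 1_X-\mathbf 1_{X+t}$ decreases by one at $x$ and $y+t$, and increases by one at $x+t$ and $y$. These four numbers are distinct, because $x<y$ and $x+t\in X$.
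\end{proof}

For self-conjugate $\la$, let $k(\la)$ be the number of main diagonal hook lengths congruent to $1$ modulo $4$, minus the number congruent to $3$. By \cite[Proposition 2.3]{CHS}, the disparity of $\la$ is $m(m+1)/2$ exactly when $k(\la)=(-1)^{m+1}\lceil m/2\rceil$.

Let $\la$ be a self-conjugate $a$-core. By \eqref{eq:dual}, the set $G_a(X(\la))$ consists of $(a+1)/2$ and $\fl{a/2}$ pairs $\{z,a+1-z\}$. The two members of a pair have the same parity, so we may speak of even and odd pairs.

\begin{lem}\label{lem:disp}
A self-conjugate $a$-core $\la$ has disparity $m(m+1)/2$ if and only if $G_a(X(\la))$ has exactly $e_m$ even pairs.
\end{lem}

\begin{proof}
We show by induction that the number of even pairs is $\fl{a/4}+k(\la)$. For the empty partition this holds because $G_a=\{1,\dots,a\}$. Otherwise, pass from $\la$ to $\bar\la$ as in Lemma \ref{lem:remove}. The removed diagonal hook has length $1-2x$. If $x$ is even, then $k$ drops by one, and the even pair $\{x,y+a\}$ is replaced with the odd pair $\{x+a,y\}$. If $x$ is odd, both quantities rise by one.
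\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first encode all closed sets by permutations and then impose the symmetry. Note that $a$ and $b$ generate $\Z_N$.

\begin{lem}\label{lem:height}
Let $f,g:\Z_N\to\Z$ each have sum zero, and suppose that $f(i)+g(i-a)=g(i)+f(i-b)$ for all $i$. Then there is a function $w:\Z_N\to\Z$ with
$$w(0)=0,\qquad w(i)-w(i-a)=f(i),\qquad w(i)-w(i-b)=g(i).$$
\end{lem}

\begin{proof}
The relation between $f$ and $g$ is the consistency condition around a unit square of $\Z^2$. So there is a function $W:\Z^2\to\Z$ with $W(0,0)=0$ and
$$W(p,q)-W(p-1,q)=f(pa+qb),\qquad W(p,q)-W(p,q-1)=g(pa+qb).$$
Let $v$ lie in the kernel of the surjection $(p,q)\mapsto pa+qb\in\Z_N$. Then $W(\cdot+v)-W$ has zero increments, so it is a constant $\chi(v)$, and $\chi$ is additive.

For every $i\in\Z_N$ we have $\chi(N,0)=\sum_{r=1}^Nf(i+ra)$. Summing over $i$ gives $\chi(N,0)=0$, and likewise $\chi(0,N)=0$. Thus $N\chi(v)=\chi(Nv)=0$ for all $v$ in the kernel, and $W$ descends to $\Z_N$.
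\end{proof}

Let $\Pi$ be the set of permutations $\pi$ of $\Z_N$ for which $\pi(i)-i$ equals $b$ for exactly $a$ values of $i$, equals $-a$ for exactly $b$ values, and equals $0$ for the other $c$ values. For a closed set $X$, define $\pi_X(i)$ to be $i+b$ on $B_1(X)$, $i-a$ on $B_2(X)$, and $i$ on $B_3(X)$. By \eqref{eq:blocks}, $\pi_X\in\Pi$. Since $b,-a,0$ are distinct modulo $N$, the permutation $\pi_X$ determines the sets $B_l(X)$.

\begin{prop}\label{prop:perm}
The map $X\mapsto\pi_X$ is a bijection from the closed sets, taken up to translation by multiples of $N$, to $\Pi$. In particular, $|\Pi|=N\cc_{(a,b,c)}$.
\end{prop}

\begin{proof}
Let $X$ be closed, and let $w(i)$ be its least element in the class $i\in\Z_N$. If $w(i)-a\in X$, then $w(i-a)=w(i)-a$, since otherwise $w(i)-a-N$, and hence $w(i)-N$, would lie in $X$. If $w(i)-a\notin X$, then $w(i-a)=w(i)-a+N$, since $w(i)+b+c\in X$. The second case occurs exactly when $w(i)\in A_1$, that is, when $i\in B_1$. The same argument applies to $b$, with $G_b(X)=A_2-a\subseteq G_N(X)$ in place of $A_1$. Thus
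\begin{equation}\label{eq:w}
w(i)-w(i-a)=a-N\mathbf 1_{B_1}(i),\qquad w(i)-w(i-b)=b-N\mathbf 1_{B_2}(i+a).
\end{equation}
So $\pi_X$ determines $w$ up to a constant, which must be a multiple of $N$. This proves injectivity.

Now let $\pi\in\Pi$, and let $B_1,B_2,B_3$ be the sets on which its displacement is $b,-a,0$. Let $f(i)$ and $g(i)$ be the right sides in \eqref{eq:w}. Both functions have sum zero. Since $\pi$ permutes $B_1\sqcup B_2$, we have
$$\mathbf 1_{B_1}(i)+\mathbf 1_{B_2}(i)=\mathbf 1_{B_1}(i-b)+\mathbf 1_{B_2}(i+a),$$
which is the remaining hypothesis of Lemma \ref{lem:height}. We obtain a solution $w$ of \eqref{eq:w} with $w(0)=0$, and then $w(i)\equiv i\pmod N$ for all $i$.

Let $X=\{w(i)+rN:i\in\Z_N,\ r\ge0\}$. The inclusion $X+t\subseteq X$ is equivalent to $w(i+t)\le w(i)+t$ for all $i$. For $t=a,b$ this is immediate from \eqref{eq:w}. For $t=c$, \eqref{eq:w} gives
$$w(i)-w(i+c)=w(i)-w(i-a-b)=a+b-N\mathbf 1_{B_1\cup B_2}(i)\ge-c.$$
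Hence $X$ is closed. Comparing with \eqref{eq:w} for $X$ shows that $\pi_X=\pi$.

Finally, the classes of closed sets are represented by $X(\la)+n$, where $\la$ is an $(a,b,c)$-core and $0\le n<N$.
\end{proof}

\noindent\textbf{The map $\sigma$.}
Let $\la$ be a self-conjugate $(a,b,c)$-core. Each block of $X(\la)$ is invariant under its reflection in \eqref{eq:refl}. We let $\sigma(\la)$ consist of the two-element orbits in the three blocks, reduced modulo $N$.

The center of the $l$th reflection is an integer exactly when $|A_l|$ is odd, and in that case it belongs to $A_l$. Since the blocks together form a complete residue system modulo $N$, it follows that $\sigma(\la)\in\mathcal M$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $M\in\mathcal M$, let $B_l$ consist of the ends of its edges of color $l$, together with the $l$th midpoint if that is an integer. These sets partition $\Z_N$, have sizes $a,b,c$, satisfy $B_l=s_l-B_l$, and determine $M$. We have $\sigma(\la)=M$ if and only if $B_l(X(\la))=B_l$ for all $l$. So $\sigma$ is injective by Proposition \ref{prop:perm}.

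For surjectivity, apply the map $i\mapsto s_3-i$. It preserves $B_3$ and sends $B_1,B_2$ to $B_1+b,\,B_2-a$. Therefore
$$B_1\sqcup B_2=(B_1+b)\sqcup(B_2-a),$$
and the three sets define an element of $\Pi$. By Proposition \ref{prop:perm}, there is a closed set $X$ with $B_l(X)=B_l$. By \eqref{eq:refl}, also $B_l(X^*)=B_l$, so $X^*=X+jN$ for some integer $j$.

Since $a$ is odd, $A_1(X)$ contains a number $z=(a+1)/2+nN$. Then $A_1(X^*)$ contains both $z+jN$ and $s_1-z=z-2nN$. These are congruent modulo $N$, so they are equal and $j=-2n$. Consequently $(X-nN)^*=X-nN$. Thus $X-nN=X(\la)$ for a self-conjugate $(a,b,c)$-core $\la$, and $\sigma(\la)=M$.

If $N$ is even, reduction modulo $N$ preserves parity, and the claim about disparity follows from Lemma \ref{lem:disp}.
\end{proof}

\begin{example}
Take $(a,b,c)=(5,7,8)$, so that $V=\Z_{20}\setminus\{3,9\}$ and $(s_1,s_2,s_3)=(6,18,13)$. For $\la=(2,1)$ we have $X(\la)=\{-1,1,3,4,5,\dots\}$. The blocks and the resulting edges are
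$$\begin{array}{ll}
A_1=\{-1,1,3,5,7\}, & \{19,7\},\ \{1,5\},\\
A_2=\{4,6,8,9,10,12,14\}, & \{4,14\},\ \{6,12\},\ \{8,10\},\\
A_3=\{11,13,15,16,17,18,20,22\},\quad & \{11,2\},\ \{13,20\},\ \{15,18\},\ \{16,17\}.
\end{array}$$
No edge of color $1$ has even ends. This agrees with $e_2=0$, since $\la$ has disparity $3$.
\end{example}

\section{Counting simultaneous cores}\label{sec:count}

\subsection{Self-conjugate $(a,b,c)$-cores}

We need signs under which all elements of $\mathcal M$ contribute equally to a Pfaffian. Let $g=\gcd(a,N)=\gcd(a,2N)$, which is odd. For an integer $d$, define
$$\ep(d)=\begin{cases}
\sgn\sin(2\pi d/g)&\text{if } g\nmid d,\\
\sgn\sin(\pi gr/N)&\text{if } d\equiv ra\pmod{2N}.
\end{cases}$$
The second case occurs exactly when $g\mid d$, and then $r$ is unique modulo $2N/g$.

\begin{lem}\label{lem:eps}
The function $\ep$ is odd, has period $2N$, and vanishes exactly at the multiples of $N$. Moreover, $\ep(d)=\ep(d+a)$ whenever both values are nonzero.
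\end{lem}

\begin{proof}
Oddness and periodicity are clear. In the first case of the definition, the sine is nonzero because $g$ is odd, and it is unchanged by $d\mapsto d+a$. In the second case, the sine vanishes exactly when $N/g$ divides $r$, that is, when $N\mid d$. Replacing $d$ with $d+a$ replaces $r$ with $r+1$, and the sine has no zero strictly between these two integers.
\end{proof}

Represent $V$ by integers in $\{1,\dots,N\}$. Define a $V\times V$ matrix $K$ by
\begin{equation}\label{eq:K}
K_{ij}=\begin{cases}
\ep(s_1-2i)\,u\,z_1&\text{if $\{i,j\}$ has color $1$ and both $N$ and $i$ are even},\\
\ep(s_l-2i)\,z_l&\text{if $\{i,j\}$ is any other edge, of color $l$},\\
0&\text{if $\{i,j\}$ is not an edge}.
\end{cases}
\end{equation}
For an edge of color $l$, we have $s_l-2j\equiv-(s_l-2i)\pmod{2N}$ and $s_l-2i\equiv j-i\not\equiv0\pmod N$. So $K$ is skew-symmetric and is nonzero on every edge.

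A perfect matching with edges $(i_1,j_1),\dots,(i_n,j_n)$ contributes to $\Pf K$ the term
$$\sgn(i_1\,j_1\cdots i_n\,j_n)\,K_{i_1j_1}\cdots K_{i_nj_n},$$
which does not depend on how the edges are ordered or directed. This term is $\pm1$ times a monomial, and we call that factor the {\it sign} of the matching.

\begin{prop}\label{prop:sign}
All matchings in $\mathcal M$ have the same sign.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main} and induction, it suffices to compare $\sigma(\la)$ with $\sigma(\bar\la)$ for a nonempty core $\la$. Take $x,y$ as in Lemma \ref{lem:remove}, and put $\delta=y-x=1-2x$. That lemma, applied with $t=a,b,c$, shows that the two matchings differ in one edge of each color. We list these edges $(i,j)$ with their values $\ep(s_l-2i)$.
$$\begin{array}{c|ll|ll}
l&\sigma(\la)&&\sigma(\bar\la)&\\ \hline
1&(x,\ y+a)&\ep(\delta+a)&(x+a,\ y)&\ep(\delta-a)\\
2&(x+a,\ y+a+b)&\ep(\delta+b)&(x+a+b,\ y+a)&\ep(\delta-b)\\
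3&(x+a+b,\ y)&\ep(\delta-a-b)&(x,\ y+a+b)&\ep(\delta+a+b)
\end{array}$$
The six vertices are distinct in $\Z_N$, being the ends of three edges of a matching. From left to right, the first entries undergo a $3$-cycle, and so do the second entries. Hence the permutation sign is unchanged.

All six values of $\ep$ are nonzero. So is $\ep(\delta)$, because $x$ and $y$ are distinct vertices. Lemma \ref{lem:eps} now gives
$$\ep(\delta+a)=\ep(\delta)=\ep(\delta-a),\qquad\ep(\delta+b)=\ep(\delta+a+b),\qquad\ep(\delta-a-b)=\ep(\delta-b).$$
Thus the two products agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pf}]
The matchings that contribute to $[\mathbf z]\Pf K$ are exactly those in $\mathcal M$, and by Proposition \ref{prop:sign} they do not cancel. For even $N$, the exponent of $u$ counts the edges of color $1$ with even ends. Both claims follow from Theorem \ref{thm:main}.
\end{proof}

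\begin{example}
For $(a,b,c)=(5,7,8)$, the set $\mathcal M$ has seven elements and $[z_1^2z_2^3z_3^4]\Pf K=\pm(1+4u+2u^2)$. The corresponding cores have the following sets of main diagonal hook lengths: $\{3\}$ for $m=2$; $\emptyset$, $\{3,1\}$, $\{9,3\}$, $\{11,1\}$ for $m=0$; and $\{1\}$, $\{9\}$ for $m=1$.
\end{example}

\subsection{Ordinary $(a,b,c)$-cores and self-conjugate $(2a,2b,2c)$-cores}

\begin{prop}\label{prop:det}
Let $P(x,y)=\prod_{\zeta^N=1}(1-x\zeta^b-y\zeta^{-a})$. Then $[x^ay^b]P=-N\cc_{(a,b,c)}$.
\end{prop}

\begin{proof}
The polynomial $P$ is the determinant of the circulant matrix with entries $1,-x,-y$ in positions $(i,i)$, $(i,i+b)$, $(i,i-a)$. Therefore
$$[x^ay^b]P=(-1)^{a+b}\sum_{\pi\in\Pi}\sgn\pi.$$
Write $\pi=\pi_X$. By \eqref{eq:blocks}, the restriction of $\pi$ to its non-fixed points lifts to the permutation of $G_{a+b}(X)$ that adds $b$ on $A_1$ and subtracts $a$ on $A_2$. Reduction modulo $a+b$ identifies this permutation with translation by $b$ on $\Z_{a+b}$. Hence $\sgn\pi=(-1)^{b(a+b-1)}=(-1)^{ab}$. Since $a$ is odd, so is $a+b+ab$, and Proposition \ref{prop:perm} finishes the proof.
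\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
As formal power series,
$$\log P=-\sum_{n\ge1}\frac1n\sum_{\zeta^N=1}(x\zeta^b+y\zeta^{-a})^n=-N\sum_{(i,j)\in S}\Cat(i,j)\,x^iy^j.$$
Exponentiate, take the coefficient of $x^ay^b$, and apply Proposition \ref{prop:det} and \eqref{eq:CHS}.
\end{proof}

\begin{example}\label{ex:259}
If $\gcd(a,b)=1$ and $c=ab$, only the term $r=1$ occurs, and we recover Anderson's formula. For $(5,7,8)$, the usable elements of $S$ are $(0,4)$, $(5,3)$, $(5,7)$, so $\cc_{(5,7,8)}=66-20\cdot\frac14\cdot7=31$. For $(15,6,10)$, in which no two moduli are coprime, they are $(5,2)$, $(10,4)$, $(15,6)$, so
$$\cc_{(15,6,10)}=2584-31\cdot3\cdot\frac{143}2+\frac{31^2}{6}\cdot3^3=259.$$
\end{example}

\begin{rem}
Triples with a common divisor $d$ reduce to the cases above. Hooks of length $dt$ in $\la$ correspond to hooks of length $t$ in its $d$-quotient $(\mu^0,\dots,\mu^{d-1})$. Also, $\la$ is self-conjugate exactly when its $d$-core is self-conjugate and $(\mu^i)'=\mu^{d-1-i}$ for all $i$ \cite[Section 2]{GNS}. So the number of self-conjugate $(da,db,dc)$-cores with a given self-conjugate $d$-core is $\cc_{(a,b,c)}^{d/2}$ for even $d$, and $\cc_{(a,b,c)}^{(d-1)/2}\,\scc_{(a,b,c)}$ for odd $d$.
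\end{rem}

\subsection{Self-conjugate $(a,b)$-cores with given disparity}

For two moduli, the count by disparity factors. The following result is the counterpart of \cite[Corollary 4.11(a)]{CHS} for coprime moduli, and it refines the formula of \cite{FMS}. The sequences in its proof are a form of the lattice paths used in \cite{FMS}.

\begin{prop}\label{prop:pair}
Let $\gcd(a,b)=1$ with $a$ odd, and put $p=\fl{a/2}$, $q=\fl{b/2}$, and $e=e_m$. Let $r$ count the integers of parity opposite to that of $p$ in $[1,p+q]$ if $b$ is odd, and in $[0,q]$ if $b$ is even. If $0\le e\le p$, then
$$\scc^{(m)}_{(a,b)}=\begin{cases}
\dbinom re\dbinom{p+q-r}{p-e}&\text{if $b$ is odd},\\[3mm]
\dbinom{r+e-1}{e}\dbinom{p+q-r-e}{p-e}&\text{if $b$ is even}.
\end{cases}$$
Otherwise $\scc^{(m)}_{(a,b)}=0$.
\end{prop}

\begin{proof}
Let $X$ be a bead set with $X+a\subseteq X$. For $j\in\Z$, write its least element congruent to $p+1+jb$ modulo $a$ as $x_j=p+1+jb-an_j$. This identifies such sets with the integer sequences satisfying $n_{j+a}=n_j+b$.

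The condition $X+b\subseteq X$ becomes $n_j\le n_{j+1}$. By \eqref{eq:dual}, the condition $X=X^*$ becomes $n_{-j}=-n_j$, which forces $n_0=0$ and $n_{p+1}=b-n_p$. So self-conjugate $(a,b)$-cores correspond to sequences $0\le n_1\le\dots\le n_p\le q$.

The pair $\{x_j,x_{-j}\}$ is even exactly when $jb+n_j\not\equiv p\pmod 2$. By Lemma \ref{lem:disp}, we need this to happen for exactly $e$ values of $j\in\{1,\dots,p\}$. For odd $b$, the numbers $j+n_j$ form an arbitrary $p$-element subset of $[1,p+q]$. For even $b$, the numbers $n_j$ form an arbitrary $p$-element multiset from $[0,q]$. Choosing the elements of each parity separately gives the formulas.
\end{proof}

\section{Proof of Theorem \ref{thm:asy}}\label{sec:asy}

We compute the coefficient in Proposition \ref{prop:det} as a mean over a torus, chosen so that the integrand has almost constant argument. Implied constants depend only on $\kappa$. For an integrable function $f$ on $\T=(\mathbb R/2\pi\Z)^2$, let $\widehat f(p,q)$ be the mean of $f(s,t)e^{\ii(ps+qt)}$.

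We quote two classical results. The first is the formula of Cassaigne and Maillot \cite[Proposition 7.3.1]{Maillot}, with its dilogarithm written in terms of $L$. The second is Kronecker's second limit formula \cite[Chapter 20]{Lang}.

\begin{thm}\label{thm:CM}
If a triangle has sides $r_1,r_2,r_3$ and opposite angles $\theta_1,\theta_2,\theta_3$, then the mean of $\log|r_1e^{\ii s}+r_2e^{\ii t}+r_3|$ over $\T$ is $\frac1\pi\sum_{l=1}^3\bigl(\theta_l\log r_l+L(\theta_l)\bigr)$.
\end{thm}

\begin{thm}\label{thm:Kr}
Let $\vartheta(z)=\sum_{n\in\Z+1/2}e^{\pi\ii n^2\tau+2\pi\ii n(z+1/2)}$. The function
$$\Theta(v_1,v_2)=e^{-2\pi v_2^2\im\tau}\,\bigl|\vartheta(v_1+v_2\tau)/\eta(\tau)\bigr|^2$$
is $\Z^2$-periodic, and $\log\Theta$ has the Fourier series
$$-\frac{\im\tau}{\pi}\sum_{(j_1,j_2)\ne(0,0)}\frac{e^{2\pi\ii(j_1v_1+j_2v_2)}}{|j_2-j_1\tau|^2}.$$
\end{thm}

Put
$$x_0=\frac{\sin\alpha}{\sin\gamma}\,e^{\ii\beta},\qquad y_0=\frac{\sin\beta}{\sin\gamma}\,e^{-\ii\alpha},\qquad\xi=\frac{y_0}{x_0}.$$
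Then $x_0+y_0=1$ and $\im\xi<0$. The lattice $\Lambda=\{(p,q)\in\Z^2:N\mid bp-aq\}$ has index $N$ in $\Z^2$. The map $n\mapsto(p,q)=(n_2-n_3,\,n_3-n_1)$ is an isomorphism from $R$ to $\Lambda$, whose inverse is given by $n_3=(aq-bp)/N$. Under this map,
$$|n|\le3\max(|p|,|q|),\qquad n_1x_0+n_2y_0-n_3=py_0-qx_0.$$
So distinct points of $\Lambda$ are at distance at least $\rho/3$. Also, $\{py_0-qx_0:(p,q)\in\Lambda\}=\omega(\Z+\tau\Z)$ for some complex number $\omega$. The covolume of this lattice is
$$\Delta=N|x_0|^2\,|\im\xi|=|\omega|^2\im\tau.$$

Let $\varphi(s,t)=1-x_0e^{\ii s}-y_0e^{\ii t}$ and $\psi(t)=(1-y_0e^{\ii t})/x_0$. The quantity
\begin{equation}\label{eq:psi}
|\psi(t)|^2=\frac{1+|y_0|^2-2|y_0|\cos(t-\alpha)}{|x_0|^2}
\end{equation}
equals $1$ at $t=0$ and $t=2\alpha$. It is less than $1$ on $(0,2\alpha)$ and greater than $1$ on $(2\alpha-2\pi,0)$. Hence $\varphi$ vanishes only at $(0,0)$ and $(-2\beta,2\alpha)$. Its differentials at these points are $-\ii(x_0\,ds+y_0\,dt)$ and $-\ii(\bar x_0\,ds+\bar y_0\,dt)$. Both are invertible over $\mathbb R$, so $U=-\ii\,\partial_s\varphi/\varphi$ is integrable.

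\begin{lem}\label{lem:U}
We have $\widehat U(0,0)=a/N$. For $(p,q)\in\Lambda$ with $p\ne0$,
$$\widehat U(p,q)=\frac{p\,\Delta}{\pi N|py_0-qx_0|^2}+O(p^{-2}).$$
\end{lem}

\begin{proof}
Expanding $U=e^{\ii s}/(e^{\ii s}-\psi(t))$ as a geometric series in $e^{\pm\ii s}$ gives
$$\widehat U(p,q)=\frac1{2\pi}\int_0^{t_1}E(t)\,dt,\qquad E(t)=\psi(t)^pe^{\ii qt},$$
where $t_1=2\alpha$ if $p\ge0$ and $t_1=2\alpha-2\pi$ if $p<0$. In particular, $\widehat U(0,0)=\alpha/\pi=a/N$.

Let $p\ne0$. At the two endpoints, the derivative of \eqref{eq:psi} has absolute value $2|y_0|\sin\alpha/|x_0|^2$, which is bounded below in terms of $\kappa$. So there is a constant $0<\nu<|t_1|/2$, depending only on $\kappa$, with the following properties. At a point of the interval at distance $d\le\nu$ from an endpoint,
$$|\psi|\ge1/2,\qquad|\re(\psi'/\psi)|\ge\nu,\qquad|E|\le e^{-\nu|p|d}.$$
On the rest of the interval, $|E|\le e^{-\nu^2|p|}$ by \eqref{eq:psi}.

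On the two end pieces, $\ell=E'/E=p\psi'/\psi+\ii q$ satisfies $|\ell|\ge\nu|p|$ and $\ell'=O(|p|)$. There we write $E=(E/\ell)'+E\ell'/\ell^2$, and the integral of the last term is $O(p^{-2})$. Therefore
$$\int_0^{t_1}E\,dt=\frac{E(t_1)}{\ell(t_1)}-\frac{E(0)}{\ell(0)}+O(p^{-2}).$$
Here $E(0)=1$, and $E(t_1)=e^{2\ii(\alpha q-\beta p)}=1$ because $(p,q)\in\Lambda$. Also $\ell(0)=\ii(q-p\xi)$ and $\ell(t_1)=\ii(q-p\bar\xi)$. The two boundary terms combine to $2p\,|\im\xi|/|q-p\xi|^2$, which gives the claim.
\end{proof}

Define $F(s,t)=x^{-a}y^{-b}P(x,y)$, where $x=x_0e^{\ii s}$ and $y=y_0e^{\ii t}$.

\begin{lem}\label{lem:F}
The function $F$ has finitely many zeros, and away from them it has a continuous logarithm, which is square integrable on $\T$. The Fourier coefficients of $\log F$ vanish outside $\Lambda$, and
\begin{align*}
\re\widehat{\log F}(0,0)&=\frac N\pi\bigl(L(\alpha)+L(\beta)+L(\gamma)\bigr),\\
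\widehat{\log F}(p,q)&=-\frac{\Delta}{\pi|py_0-qx_0|^2}+O\left(\frac N{|(p,q)|^3}\right)\qquad\text{for }(p,q)\in\Lambda\setminus\{0\}.
\end{align*}
\end{lem}

\begin{proof}
Let $H\subset\T$ be the group of order $N$ generated by $(2\beta,-2\alpha)$. Then $P=\prod_{h\in H}\varphi(\cdot+h)$, and $x^ay^b$ is $H$-invariant. So $F$ is $H$-invariant and vanishes exactly on $H$.

Two factors vanish at the origin. Their differentials show that $F=C|x_0s+y_0t|^2(1+o(1))$ as $(s,t)\to0$, with $C\ne0$. Hence $F/|F|$ extends continuously to $\T$, and $\log|F|$ is square integrable. We also have
\begin{equation}\label{eq:dF}
-\ii\,\partial_sF/F=\sum_{h\in H}U(\cdot+h)-a.
\end{equation}
The winding number of $F/|F|$ in the $s$ direction is the mean of \eqref{eq:dF}, which is zero by Lemma \ref{lem:U}.

Interchanging $a$ and $b$ replaces $(x_0,y_0)$ with $(\bar y_0,\bar x_0)$ and $F(s,t)$ with $\overline{F(-t,-s)}$. The parity of $a$ plays no role in this lemma or the previous one, so the winding number in the $t$ direction is zero too. Thus $F$ has a continuous bounded argument, and $\log F$ exists as stated.

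Integrate \eqref{eq:dF} by parts on the circles of constant $t$ that miss $H$. For $(p,q)\ne(0,0)$ this gives
$$-p\,\widehat{\log F}(p,q)=N\,\mathbf 1_\Lambda(p,q)\,\widehat U(p,q).$$
With Lemma \ref{lem:U}, this proves the claims about nonconstant coefficients when $|p|\ge|q|$. The case $|q|\ge|p|$ follows by interchanging $a$ and $b$.

Finally, the triangle with sides $|x_0|,|y_0|,1$ has opposite angles $\alpha,\beta,\gamma$. By Theorem \ref{thm:CM}, the mean of $\log|P|$ is $a\log|x_0|+b\log|y_0|+\frac N\pi(L(\alpha)+L(\beta)+L(\gamma))$. The factor $x^{-a}y^{-b}$ cancels the first two terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Choose the basis $k_1,k_2$ of $\Lambda$ that $(p,q)\mapsto py_0-qx_0$ sends to $-\omega\tau,\ \omega$. Put
$$\Theta_0(s,t)=\Theta\left(\frac{k_1\cdot(s,t)}{2\pi},\ \frac{k_2\cdot(s,t)}{2\pi}\right).$$
By Theorem \ref{thm:Kr}, the Fourier coefficients of $\log\Theta_0$ equal $-\Delta/(\pi|py_0-qx_0|^2)$ on $\Lambda\setminus\{0\}$ and vanish elsewhere. By Lemma \ref{lem:F}, the function $\log F-\widehat{\log F}(0,0)-\log\Theta_0$ therefore has an absolutely convergent Fourier series. Since the points of $\Lambda$ are at least $\rho/3$ apart, this function is bounded almost everywhere by
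$$O\Bigl(N\sum_{k\in\Lambda\setminus\{0\}}|k|^{-3}\Bigr)=O(N/\rho^3).$$
As $N\le\rho^3$, we obtain $F=e^{\widehat{\log F}(0,0)}\,\Theta_0\cdot(1+O(N/\rho^3))$ almost everywhere.

The function $\Theta_0$ is nonnegative and has the same mean as $\Theta$. By Parseval's identity in the variable $v_1$, that mean is
$$\frac1{|\eta(\tau)|^2}\int_0^1\sum_{n\in\Z+1/2}e^{-2\pi(n+v_2)^2\im\tau}\,dv_2=\frac1{\sqrt{2\im\tau}\;|\eta(\tau)|^2}.$$
By Proposition \ref{prop:det}, the mean of $F$ is $-N\cc_{(a,b,c)}$. Taking absolute values and using Lemma \ref{lem:F} proves the theorem.
\end{proof}

\begin{rem}\label{rem:generic}
The integer triples orthogonal to a primitive vector $n$ form a plane lattice of covolume $|n|$, so $O(T^2/|n|+T)$ of them lie in $[1,T]^3$. Summing over $|n|\le T^{2/5}$ shows that all but $O(T^{14/5})$ triples in $[1,T]^3$ have $\rho>T^{2/5}$. For these, $N/\rho^3=O(T^{-1/5})$.

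The approximation can be close even for small triples. For $(15,6,10)$ the main term is about $258$, while the exact value in Example \ref{ex:259} is $259$.
\end{rem}

\end{document}
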